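\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\shift}{Shift}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Hilton-Milner Theorem by deleting one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the original induction of Erd\H{o}s, Ko and Rado proves the
Hilton-Milner Theorem, provided that one deletes the right point. The
extremal families follow with little extra work.
\end{abstract}

\maketitle

A family of sets is \emph{intersecting} if any two of its members meet. We
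call it \emph{nontrivial} if it is intersecting and every point is avoided by
some member. Hilton and Milner found how large a nontrivial uniform family
can be.

\begin{thm}[Hilton and Milner 1967 \cite{HM}]\label{thm:HM}
Let $n\geq 2k$. Every nontrivial family of $k$-subsets of $[n]$ has size at
most
\[
h(n,k):=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
\end{thm}

There is no nontrivial family of singletons, so we take $k\geq2$ throughout.

We prove Theorem~\ref{thm:HM} from first principles, by splitting a family
$\cF$ into its \emph{deletion} and its \emph{link} at a point $z$:
\[
\del_z\cF=\{F\in\cF : z\notin F\},\qquad
\link_z\cF=\{F\setminus z : z\in F\in\cF\}.
\]
Both are families on $[n]\setminus z$. (We omit the braces around
singletons.) The following observation tells us where to split.

\begin{lem}\label{lem:point}
Let $n\geq2k$, and let $\cF$ be a largest nontrivial family of $k$-subsets of
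$[n]$. Then $\del_z\cF$ is nontrivial for some point $z$.
\end{lem}

Theorem~\ref{thm:HM} is sharp. For a $k$-set $B$ and a point $x\notin B$, let
$\cH(x,B)$ consist of $B$ and the $k$-sets through $x$ that meet $B$. This
family is nontrivial and has $h(n,k)$ members.

Several short proofs of Theorem~\ref{thm:HM} are known. Most of them first
reduce to a family that is stable under all left shifts. Since a shift can
create a common point, the reduction needs a repair argument, which goes back
to Frankl and F\"uredi \cite{FF}. The shifted family is then bounded by an
injection \cite{Frankl,HK}, by matchings in regular bipartite graphs
\cite{KZ}, by a canonical partition \cite{NN}, or by an inequality for
cross-intersecting pairs of families. The last of these routes, taken by
Bulavka and Woodroofe \cite{BW}, is the closest to ours. Other
cross-intersection theorems underlie the proofs of Frankl and Tokushige
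\cite{FT} and of Wu, Li, Feng, Liu and Yu \cite{WLFLY}. With
Lemma~\ref{lem:point}, we need neither the reduction to a shifted family nor
an auxiliary extremal theorem.

\subsection*{Shifting}

For distinct points $i$ and $z$, the family $\shift_{i\leftarrow z}\cF$ is
obtained as follows. Each member $F$ with $z\in F$ and $i\notin F$ is replaced
by $(F\setminus z)\cup i$, unless that set already belongs to $\cF$. This
preserves the size of the family and leaves every member of $\del_z\cF$ in
place. We use one standard fact, whose proof we include.

\begin{lem}[essentially Erd\H{o}s, Ko and Rado \cite{EKR}]\label{lem:shift}
Let $n\geq2k$, and let $\cF$ be an intersecting family of $k$-subsets of
$[n]$. If $\link_z\cF$ is not intersecting, then for some $i$ the family
$\shift_{i\leftarrow z}\cF$ is intersecting and has a strictly larger deletion
at $z$.
\end{lem}

\begin{proof}
Take $P,Q\in\cF$ with $P\cap Q=\{z\}$. As $|P\cup Q|<n$, there is a point
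$i\notin P\cup Q$. The set $(P\setminus z)\cup i$ misses $Q$, so it is not in
$\cF$, and the shift adds it to the deletion.

All new sets contain $i$. It thus remains to check that a new set
$(F\setminus z)\cup i$ meets each unmoved member $G$ with $i\notin G$. If
$z\notin G$, then $G$ meets $F\setminus z$. If $z\in G$, then $G$ stayed
because $(G\setminus z)\cup i\in\cF$. This set meets $F$, and $i\notin F$, so
again $G$ meets $F\setminus z$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:point}}

If no pair of points meets every member of $\cF$, then any $z$ will do. So
suppose that $\{x,y\}$ meets every member. By maximality, $\cF$ contains all
$k$-sets through $x$ and $y$. Take members $A$ avoiding $x$ and $B$ avoiding
$y$, so that $y\in A$ and $x\in B$. As $|A\cup B|\leq 2k-1$, there is a point
$z\notin A\cup B$. In $\del_z\cF$, the point $x$ is avoided by $A$, the point
$y$ by $B$, and any other point by a $k$-set through $x$ and $y$, since
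$k\leq n-2$. \qed

\subsection*{Proof of Theorem~\ref{thm:HM}}

We use induction on $n$, for all $k$ at once. Let $\cF$ be a largest
nontrivial family. If $n=2k$, then $\cF$ has at most one set from each
complementary pair, so $|\cF|\leq\frac12\binom{2k}{k}=h(2k,k)$.

Let $n>2k$. Choose $z$ by Lemma~\ref{lem:point}, and apply
Lemma~\ref{lem:shift} until the link at $z$ is intersecting. The deletion grows
at each step, so the process ends and the deletion stays nontrivial. We may
therefore assume that $\cD=\del_z\cF$ is nontrivial and that $\cL=\link_z\cF$
is intersecting. By induction $|\cD|\leq h(n-1,k)$, so it suffices to show that
$|\cL|$ is at most
\[
d:=h(n,k)-h(n-1,k)=\binom{n-2}{k-2}-\binom{n-k-2}{k-2}.
\]

\emph{Case 1: some point $x\neq z$ lies in every member of $\cL$.} Take
$B\in\cD$ avoiding $x$. Each member of $\cL$ is a $(k-1)$-subset of
$[n]\setminus z$ that contains $x$ and meets $B$. There are exactly $d$ such
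sets.

\emph{Case 2: $\cL$ is nontrivial.} Then $k\geq3$, and induction gives
\begin{equation}\label{eq:link}
|\cL|\leq h(n-1,k-1)=d+1-\binom{n-k-2}{k-3}\leq d.
\end{equation}
This completes the proof. \qed

\subsection*{Discussion}

The scheme of the induction is that of Erd\H{o}s, Ko and Rado \cite{EKR}. The
two estimates for the link have direct counterparts in \cite{BW}, where they are
made for shifted cross-intersecting pairs. Filling in all sets through a pair
that meets every member is a step of the Frankl-F\"uredi reduction, as
presented in \cite{BW,HK,KZ}.

What we have not seen elsewhere is the use of that step to choose $z$ before
any shifting. The usual reduction shifts until a common point is about to
appear, stops, relabels, fills in sets, shifts the remaining points until all
$k$-subsets of $[k+1]$ are present, and then resumes. The induction, however,
only requires shifts away from a single point. Such shifts never move the sets
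that avoid this point, and Lemma~\ref{lem:point} says that these sets can be
taken to witness nontriviality.

The cross-intersection theorem of Bulavka and Woodroofe \cite[Theorem~2]{BW}
now becomes a corollary. Let $m\geq2k-1$, and let $\mathcal A$ and
$\mathcal B\neq\emptyset$ be families of $(k-1)$-subsets and of $k$-subsets of
$[m]$, respectively. Suppose that each member of $\mathcal A$ meets each member
of $\mathcal B$, and that $\mathcal A$ contains all $(k-1)$-subsets of members
of $\mathcal B$. Then $\mathcal B\cup\{A\cup\{m+1\}:A\in\mathcal A\}$ is
intersecting and contains all $k$-subsets of some $(k+1)$-set. It is therefore
nontrivial, and $|\mathcal A|+|\mathcal B|\leq h(m+1,k)$.

\subsection*{Uniqueness of the extremal families}

The same argument identifies the cases of equality, including the exceptional
one for $k=3$. For a $3$-set $X$, let $\cT(X)$ consist of the $3$-subsets of
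$[n]$ with at least two points in $X$. This family is nontrivial and has
$3n-8=h(n,3)$ members.

\begin{thm}[Hilton and Milner \cite{HM}]\label{thm:unique}
Let $n>2k$. A nontrivial family of $h(n,k)$ subsets of $[n]$ of size $k$ is
either some $\cH(x,B)$ or, when $k=3$, some $\cT(X)$.
\end{thm}

For $k=2$ the only nontrivial families are triangles, which have the form
$\cH(x,B)$. So let $n>2k$ and $k\geq3$, and keep the notation $d$. Call a
family \emph{extremal} if it satisfies the hypothesis of
Theorem~\ref{thm:unique}, and \emph{standard} if it satisfies the conclusion.
The \emph{degree} of a point is the number of members containing it.

\begin{lem}\label{lem:degree}
An extremal family $\cF$ with a point $z$ of degree at most $d$ is standard.
\end{lem}

\begin{proof}
Put $\cD=\del_z\cF$ and $\cL=\link_z\cF$. If a point $w\neq z$ lay in all
members of $\cD$, then by maximality $\cF$ would contain all
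$\binom{n-2}{k-2}>d$ of the $k$-sets through $w$ and $z$. Thus $\cD$ is
nontrivial. Since $|\cD|\geq h(n,k)-d=h(n-1,k)$, Theorem~\ref{thm:HM} shows
that $\cD$ is a largest nontrivial family on $[n]\setminus z$, and that
$|\cL|=d$. In particular, $\cD$ cannot be enlarged as in
Lemma~\ref{lem:shift}, so $\cL$ is intersecting. Hence one of the two cases
above holds with equality.

In Case 1, $\cL$ consists of all $(k-1)$-subsets of $[n]\setminus z$ that
contain $x$ and meet $B$. Suppose that a member $B'\neq B$ of $\cF$ avoids $x$.
Then $z\notin B'$, since all members through $z$ contain $x$. Take
$y\in B\setminus B'$, and extend $\{x,y\}$ to a $(k-1)$-set disjoint from
$B'\cup z$. This set lies in $\cL$ and misses $B'$, a contradiction. So
$\cF\subseteq\cH(x,B)$.

In Case 2, equality in (\ref{eq:link}) forces $k=3$, because $n-k-2>k-3$. Then
$\cL$ is a triangle on some $3$-set $X$. Every member of $\cD$ meets all three
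of its edges, so $\cF\subseteq\cT(X)$.

In both cases the inclusion is an equality, as the sizes agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Starting from an extremal family $\cF_0$, the proof of Theorem~\ref{thm:HM}
produces extremal families $\cF_0,\dots,\cF_t$, each after the first a shift of
its predecessor, such that $\cF_t$ has a point of degree at most $d$. By
Lemma~\ref{lem:degree}, $\cF_t$ is standard.

A standard family has at least three points of degree $d$, namely those outside
$B\cup x$ or outside $X$. A shift changes the degrees of at most two points. So
if $\cF_j$ is standard and $j\geq1$, then $\cF_{j-1}$ has a point of degree $d$,
and is standard by Lemma~\ref{lem:degree}. It follows that $\cF_0$ is standard.
\end{proof}

\end{document}
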